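\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Pn}{\mathbf{P}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the cutoff for repeated averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put a unit of mass on one of $n$ sites, and repeatedly let two randomly chosen
sites share their masses equally. Chatterjee, Diaconis, Sly and Zhang showed that
the $L^1$ distance to the flat vector has a cutoff at time $\frac12 n\log_2 n$,
with a Gaussian profile. We prove their theorem by two short inductions on the
number of steps, with no auxiliary particle system.
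\end{abstract}

\maketitle

\section{Introduction}

How many random pairwise averages does it take to flatten a vector? The question
is due to Bourgain, and was settled by Chatterjee, Diaconis, Sly and
Zhang~\cite{CDSZ}. This note gives an elementary proof of their answer.

Let $n\ge2$. Choose a uniformly random pair $I\ne J$ from $\{1,\dots,n\}$, and let
$A$ be the linear map of $\R^n$ that changes both $x_I$ and $x_J$ to
$(x_I+x_J)/2$ and leaves the other coordinates alone. The repeated averaging
chain started at $x$ is $X_k=A_k\cdots A_1x$, where $A_1,A_2,\dots$ are
independent copies of $A$. A subscript, as in $\E_x$, indicates the starting
point. We mostly start in the set $\Pn$ of probability vectors, and in particular
at $e_1=(1,0,\dots,0)$. With $\bar x=\frac1n\sum_i x_i$, put
\[
S(x)=\sum_{i=1}^n(x_i-\bar x)^2,\qquad T(x)=\sum_{i=1}^n|x_i-\bar x|.
\]

The mean of $S(X_k)$ decays exactly geometrically, which shows that a little more
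than $n\log n$ steps make $T(X_k)$ small. The true threshold is lower. The next
three theorems are the main results of~\cite{CDSZ}.

\begin{thm}\label{thm:cutoff}
Start the chain at $e_1$, fix $\theta>0$, and let $n\to\infty$. Then
$T(X_{\lfloor\theta n\log n\rfloor})$ tends in probability to $2$ if
$\theta<\frac1{2\log2}$, and to $0$ if $\theta>\frac1{2\log 2}$.
\end{thm}

To describe the transition itself, write $\Phi$ for the standard normal
distribution function, and for $a\in\R$ set
\[
k_n(a)=\Bigl\lfloor\frac n2\Bigl(\log_2n+a\sqrt{\log_2n}\Bigr)\Bigr\rfloor .
\]

\begin{thm}\label{thm:profile}
Start the chain at $e_1$ and fix $a\in\R$. Then $T(X_{k_n(a)})$ tends in
probability to $2\Phi(-a)$ as $n\to\infty$.
\end{thm}

Asymptotically, no other starting point is slower.

\begin{thm}\label{thm:worst}
For every $a\in\R$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\ \sup_{x\in\Pn}\PP_x\bigl[T(X_{k_n(a)})>2\Phi(-a)+\epsilon\bigr]=0 .
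\]
\end{thm}

We obtain all three from a pair of inequalities valid for every $n$ and every
starting point. They determine the expected distance up to a time shift of order
$n$. Throughout, $u_+=\max(u,0)$, and $B_k$ is a binomial random variable with
parameters $k$ and $2/n$.

\begin{thm}\label{thm:mean}
For $x\in\Pn$, let $D_k(x)=2\,\E\sum_{i=1}^n\bigl(x_i-2^{B_k}/n\bigr)_+$. Then for
all integers $k,m\ge0$,
\[
\E_xT(X_k)\ge D_k(x)
\qquad\text{and}\qquad
\E_xT(X_{k+m})\le D_k(x)+3e^{-m/(3n)} .
\]
\end{thm}

\subsection*{Overview of this paper}
Earlier proofs are described in Section~\ref{sec:background}, and the idea of
this one in Section~\ref{sec:sketch}. Section~\ref{sec:proofs} contains the whole
argument. The only result quoted there is the central limit theorem for the
binomial distribution.

\subsection{Background}\label{sec:background}
Aldous and Lanoue~\cite{AL} studied the averaging process on weighted graphs. They
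established its $L^2$ contraction and its duality with random walk.

The proof of Theorem~\ref{thm:profile} in~\cite{CDSZ} passes to continuous time
and couples the chain with a system of particles whose piles are halved, and are
deleted when they collide or become too small. A joint central limit theorem for
two particles shows that the mass in large piles is concentrated. The remaining
mass is sorted by the time at which its pile became small, and the $L^2$
contraction is applied to each class.

Caputo, Quattropani and Sau~\cite{CQS24} removed the discretization. Their
\emph{pile dynamics} records every fragment created by an average, and they
analyze it by following marked chunks of mass, singly and several at a time. This
gives Theorem~\ref{thm:profile} as a case of a result on averages over blocks.
In~\cite{CQS25} they use piles to treat a large family of exchange models in
Wasserstein distance, which for our chain is the mean $\E\,T(X_k)$. The variable
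$B_k$ appears there as the number of times a typical pile has been split. These
two papers are the closest to the present one.

On other graphs, Movassagh, Szegedy and Wang~\cite{MSW} proved a universal lower
bound by estimating how much entropy one step can produce, and~\cite{CQS23}
established cutoff on hypercubes and complete bipartite graphs. Yao and
Zhang~\cite{YZ} recently found the Gaussian profile on random regular graphs.
Their general criterion is stated in terms of a size-biased coordinate, which they
follow along a coupled random walk. A second walk is used to obtain convergence in
probability.

All of these later works reach models that we do not consider. Our point is that
for Bourgain's chain one can do without piles, marked particles and two-particle
limit theorems, and work with the vector $X_k$ alone.

\subsection{Proof sketch}\label{sec:sketch}
Consider the mass lying above a level $\lambda>0$,
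\[
G_\lambda(x)=\sum_{i=1}^n(x_i-\lambda)_+ .
\]
On $\Pn$ we have $T=2G_{1/n}$. If a coordinate $u$ is averaged with $0$, its
contribution to $G_\lambda$ becomes $2(u/2-\lambda)_+=(u-2\lambda)_+$. So
\emph{halving a coordinate has the same effect as doubling the level}. A
coordinate is chosen with probability $2/n$ at each step, which suggests that
$k$ steps multiply the level by $2^{B_k}$. An induction confirms this, with an
error between $0$ and $1/(n\lambda)$.

The sign of the error gives the lower bound in Theorem~\ref{thm:mean}. For the
upper bound we take $\lambda$ to be a large multiple of $1/n$. Then the error is
small, and the mass below $\lambda$ is flattened by the $L^2$ contraction in
$O(n)$ further steps. Since $D_k(e_1)$ is close to $2\,\PP[B_k<\log_2n]$, the
Gaussian profile appears.

It remains to control fluctuations. A second induction gives
$\Var_xT(X_k)\le 2S(x)$ for all $k$. We apply this after a short initial stretch
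of the chain, which has already made $S$ small.

\subsection{Acknowledgments}
Several ingredients are borrowed. Proposition~\ref{prop:L2} is known
\cite{AL,CDSZ}. So is the explanation of the profile by a count of halvings, which
comes from~\cite{CDSZ}. Setting the heavy mass aside and finishing in $L^2$ is the
strategy of \cite{CDSZ,CQS24,CQS25,YZ}, and goes back to work on random walks on
random graphs~\cite{BLPS}. The functions $G_\lambda$ are the classical test
functions for majorization~\cite{MOA}, whose relevance to this chain is noted
in~\cite{CDSZ}. Proposition~\ref{prop:var} is proved by the standard argument
behind the Efron--Stein inequality~\cite{ES,Steele}. What we add, and have not
seen used for this problem, is the recursion in the level
(Lemma~\ref{lem:step}) and the use of that variance bound in place of a second
particle.

\section{Proofs}\label{sec:proofs}

The map $A$ preserves $\bar x$ and sends $\Pn$ into itself. The function $T$ is a
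seminorm on $\R^n$ with $T(x)\le2\sum_i|x_i|$, and $T(Ax)\le T(x)$ by the triangle
inequality. Since $X_k$ depends linearly on its starting point, it follows that
\begin{equation}\label{eq:F}
F_k(x):=\E_xT(X_k)\quad\text{is a seminorm on $\R^n$, and}\quad F_k\le T .
\end{equation}

\subsection{Decay of the $L^2$ distance}

\begin{prop}\label{prop:L2}
For all $x\in\R^n$ and $k\ge0$,
\[
\E_xS(X_k)=\Bigl(1-\frac1{n-1}\Bigr)^kS(x)\le e^{-k/n}S(x).
\]
\end{prop}

\begin{proof}
Expanding the squares gives
\begin{equation}\label{eq:drop}
S(x)-S(Ax)=\tfrac12(x_I-x_J)^2 .
\end{equation}
Since $\sum_{i\ne j}(x_i-x_j)^2=2nS(x)$, the right side has mean $S(x)/(n-1)$. Now
iterate.
\end{proof}

By the Cauchy--Schwarz inequality, $T\le\sqrt{nS}$, and hence
\begin{equation}\label{eq:CS}
F_k(x)\le\sqrt{n\,e^{-k/n}S(x)}\qquad\text{for all }x\in\R^n .
\end{equation}

\subsection{Decay of the expected $L^1$ distance}
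We first compute the effect of one step on the mass above a level.

\begin{lemma}\label{lem:step}
For $x\in\Pn$ and $\lambda>0$,
\[
0\le\E\,G_\lambda(Ax)-\Bigl(1-\frac2n\Bigr)G_\lambda(x)-\frac2n\,G_{2\lambda}(x)
\le\frac1{n^2\lambda}.
\]
\end{lemma}

\begin{proof}
For $u,v\ge0$, define $r(u,v)$ by
\[
2\Bigl(\frac{u+v}2-\lambda\Bigr)_+=(u-2\lambda)_++(v-2\lambda)_++r(u,v).
\]
We claim that $0\le r(u,v)\le uv/(2\lambda)$. If $u\ge2\lambda$, then
$r(u,v)=\min(v,2\lambda)$ and the claim is clear; the case $v\ge2\lambda$ is
symmetric. Otherwise $r(u,v)=(u+v-2\lambda)_+$, and the claim follows from
$(2\lambda-u)(2\lambda-v)\ge0$.

Only the coordinates $I$ and $J$ change, so
\[
G_\lambda(Ax)=G_\lambda(x)
+\sum_{i\in\{I,J\}}\bigl[(x_i-2\lambda)_+-(x_i-\lambda)_+\bigr]+r(x_I,x_J).
\]
Each index belongs to $\{I,J\}$ with probability $2/n$. Therefore the quantity to
be estimated equals $\E\,r(x_I,x_J)$. To finish, note that
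\[
\E[x_Ix_J]=\frac1{n(n-1)}\sum_{i\ne j}x_ix_j\le\frac1{n(n-1)}\le\frac2{n^2}.
\qedhere
\]
\end{proof}

The errors do not build up in time, because the bound on them halves when the
level doubles.

\begin{prop}\label{prop:level}
For $x\in\Pn$, $\lambda>0$ and $k\ge0$,
\[
0\le\E_xG_\lambda(X_k)-\E\,G_{2^{B_k}\lambda}(x)\le\frac1{n\lambda}.
\]
\end{prop}

\begin{proof}
Call the difference $\Delta_k(\lambda)$. We induct on $k$, for all $\lambda$ at
once, starting from $\Delta_0=0$. As $B_{k+1}$ has the law of $B_k$ plus an
independent Bernoulli$(2/n)$ variable, the function
$h_k(\lambda)=\E\,G_{2^{B_k}\lambda}(x)$ satisfies
\[
h_{k+1}(\lambda)=\Bigl(1-\frac2n\Bigr)h_k(\lambda)+\frac2n\,h_k(2\lambda).
\]
By Lemma~\ref{lem:step} applied at $X_k$, the function $\E_xG_\lambda(X_k)$
satisfies the same recursion with an additional term
$\rho\in[0,1/(n^2\lambda)]$. Subtracting,
\[
\Delta_{k+1}(\lambda)=\Bigl(1-\frac2n\Bigr)\Delta_k(\lambda)
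+\frac2n\,\Delta_k(2\lambda)+\rho .
\]
By the induction hypothesis this is nonnegative and at most
\[
\Bigl(1-\frac2n\Bigr)\frac1{n\lambda}+\frac2n\cdot\frac1{2n\lambda}
+\frac1{n^2\lambda}=\frac1{n\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
On $\Pn$ we have $T=2G_{1/n}$, and by definition
$D_k(x)=2\,\E\,G_{2^{B_k}/n}(x)$. So the lower bound is
Proposition~\ref{prop:level} with $\lambda=1/n$.

For the upper bound, let $M=e^{m/(3n)}$ and $\lambda=M/n$. Given $z\in\Pn$, define
$y$ by $y_i=\min(z_i,\lambda)$. Then $T(z-y)\le2G_\lambda(z)$ and
$S(y)\le\sum_iy_i^2\le\lambda$. By \eqref{eq:F} and \eqref{eq:CS},
\[
F_m(z)\le F_m(z-y)+F_m(y)\le2G_\lambda(z)+\sqrt{n\lambda e^{-m/n}}
=2G_\lambda(z)+\frac1M .
\]
Take $z=X_k$, and use the Markov property and Proposition~\ref{prop:level}:
\[
\E_xT(X_{k+m})=\E_xF_m(X_k)\le2\,\E\,G_{2^{B_k}\lambda}(x)+\frac3M .
\]
The last expression is at most $D_k(x)+3/M$, since $\lambda\ge1/n$ and raising
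the level can only decrease $G$.
\end{proof}

\subsection{Fluctuations of the $L^1$ distance}

\begin{prop}\label{prop:var}
For all $x\in\R^n$ and $k\ge0$, we have $\Var_xT(X_k)\le2S(x)$.
\end{prop}

\begin{proof}
We induct on $k$, for all $x$ at once; the case $k=0$ is trivial. Conditioning on
the first step and using the induction hypothesis,
\[
\Var_xT(X_{k+1})\le2\,\E\,S(Ax)+\Var F_k(Ax).
\]
By \eqref{eq:F}, $|F_k(Ax)-F_k(x)|\le T(Ax-x)=|x_I-x_J|$. Since $F_k(x)$ is a
constant, this and \eqref{eq:drop} give
\[
\Var F_k(Ax)\le\E(x_I-x_J)^2=2S(x)-2\,\E\,S(Ax).\qedhere
\]
\end{proof}

Write
\[
d(k)=D_k(e_1)=2\,\E\bigl(1-2^{B_k}/n\bigr)_+ .
\]
For $z\in\Pn$ and $\lambda>0$ we have $(z_i-\lambda)_+\le z_i(1-\lambda)_+$.
Summing over $i$ shows that $D_k(z)\le d(k)$.

\begin{cor}\label{cor:upper}
For all $x\in\Pn$ and $k,m\ge0$,
\[
\E_x\bigl(T(X_{k+2m})-d(k)\bigr)_+\le5e^{-m/(3n)} .
\]
\end{cor}

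\begin{proof}
Let $Y=F_{k+m}(X_m)$, the conditional mean of $T(X_{k+2m})$ given $X_m$.
Theorem~\ref{thm:mean}, applied to the chain started at $X_m$, shows that
$Y\le d(k)+3e^{-m/(3n)}$ always. Proposition~\ref{prop:var}, applied to the same
chain, gives
\[
\E_x\bigl(T(X_{k+2m})-Y\bigr)^2\le2\,\E_xS(X_m)\le2e^{-m/n},
\]
where we used Proposition~\ref{prop:L2} and $S(x)\le1$. The quantity in the
statement is therefore at most $3e^{-m/(3n)}+\sqrt2\,e^{-m/(2n)}$.
\end{proof}

\subsection{The cutoff profile and general initial conditions}

\begin{proof}[Proof of Theorems~\ref{thm:profile} and~\ref{thm:worst}]
Put $L=\log_2n$ and $p=\Phi(-a)$. Suppose that
$k=\frac n2\bigl(L+(a+o(1))\sqrt L\bigr)$. Then $B_k$ has mean
$L+(a+o(1))\sqrt L$ and variance $(1+o(1))L$. A standardized binomial variable
whose variance tends to infinity is asymptotically standard normal, so
$(B_k-L)/\sqrt L$ converges in law to $\mathcal N(a,1)$. For any $\delta>0$,
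\[
\bigl(1-2^{-\delta\sqrt L}\bigr)\,\PP\bigl[B_k\le L-\delta\sqrt L\bigr]
\le\tfrac12d(k)\le\PP[B_k\le L].
\]
The outer terms tend to $\Phi(-a-\delta)$ and $\Phi(-a)$. Hence $d(k)\to2p$.

Now let $K=k_n(a)$ and $m=\lfloor nL^{1/4}\rfloor$. The previous paragraph applies
to both $K$ and $K-2m$, and $m/n\to\infty$. Corollary~\ref{cor:upper} with
$k=K-2m$ thus yields
\begin{equation}\label{eq:sup}
\sup_{x\in\Pn}\E_x\bigl(T(X_K)-2p\bigr)_+\to0 .
\end{equation}
Markov's inequality turns this into Theorem~\ref{thm:worst}.

For the chain started at $e_1$, Theorem~\ref{thm:mean} also gives
$\E_{e_1}T(X_K)\ge d(K)$. Using $|u|=2u_+-u$ and \eqref{eq:sup}, we conclude that
\[
\E_{e_1}\bigl|T(X_K)-2p\bigr|
\le2\,\E_{e_1}\bigl(T(X_K)-2p\bigr)_++2p-d(K)\to0 ,
\]
which proves Theorem~\ref{thm:profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The sequence $T(X_k)$ is nonincreasing and takes values in $[0,2]$. If
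$\theta<\frac1{2\log2}$, then for each fixed $a$ we have
$\theta n\log n\le k_n(a)$ for large $n$. Apply Theorem~\ref{thm:profile} and let
$a\to-\infty$. If $\theta>\frac1{2\log2}$, the inequality between the two times is
reversed, and we let $a\to+\infty$.
\end{proof}

\end{document}
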